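\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{dfe}{Definition}[section]
\newtheorem{theo}[dfe]{Theorem}
\newtheorem{pro}[dfe]{Proposition}
\newtheorem{cor}[dfe]{Corollary}
\numberwithin{equation}{section}
\newcommand{\qed}{\hfill\rule[-2pt]{3pt}{6pt}\medskip}
\newcommand{\pf}{\noindent{\bf Proof}\quad}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\x}{\boldsymbol x}
\newcommand{\y}{\boldsymbol y}

\title{Tight designs of large strength on concentric spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that for $n\geq 3$ and odd $t\geq 9$ there is no tight Euclidean $t$-design on two concentric spheres in $\R^n$. For even $t$ we obtain $t\leq 184$, and for $p$ concentric spheres we obtain $t\leq 4p+O(\log t)$, uniformly in $n\geq3$. These bounds come from a new inequality $\tau\leq s+O(\log s)$ between the strength $\tau$ and the number $s$ of distances of a spherical design. We also complete the proof of a conjecture of Bannai, Kurihara and Nozaki on stiff configurations.
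\end{abstract}

\section{Introduction}

Euclidean $t$-designs, introduced by Neumaier and Seidel \cite{NS}, are cubature formulas of degree $t$ for a union of concentric spheres. Their size is bounded below by M\"oller's inequality \cite{M}, and a design attaining the bound is called tight. In the plane, tight designs exist for every $t$ \cite{Baj}. For $n\geq 3$, Bannai and Damerell \cite{BD} showed that a tight design on a single sphere has $t\leq 11$. The purpose of this paper is to bound $t$, independently of $n$, when there are several spheres.

Tight $5$- and $7$-designs on two spheres are treated in \cite{B1,BB7}, where examples can be found. Bannai and Bannai \cite{BB9} proved that tight $9$-designs on two spheres do not exist for $n\geq3$. In \cite{BB14} they showed that for each fixed odd $t\geq 13$ only finitely many $n$ can occur.

More recent progress concerns \emph{$e$-stiff configurations}, that is, spherical $(2e-1)$-designs lying on $e$ parallel hyperplanes. Each layer of a tight $(2e+1)$-design on two spheres is $e$-stiff. Bannai, Kurihara and Nozaki \cite{BKN} excluded $e$-stiff configurations in $S^{n-1}$, $n\geq3$, for $6\leq e\leq 10$, for $e\geq6$ and $n\leq120$, and for $e$ large in terms of $n$. They conjectured that none exists for $e\geq 6$. Since $5$-stiff configurations do exist, for example when $n=26$, this approach cannot settle $t=11$. As far as we know, the cases $t=11$ and odd $t\geq23$ were open, and no bound on $t$ independent of $n$ was known for any $p\geq2$.

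We follow the plan of \cite{BD}: first show that inner products are rational, or nearly so, and then show that the polynomial which annihilates them cannot split. Newton polygons were used for this in \cite{BD,BKN}. Rationality for spherical designs with $\tau\geq 2s-2$ is studied in \cite{BNS}, and quadrature formulas with rational nodes in \cite{SU}. Our main tool is to count zeros in the $3$-adic residue discs by means of a differential equation. This idea is borrowed from the $p$-adic Rolle theorem \cite{R}, from Coleman's form of Chabauty's method \cite{C}, and from Lenstra's work on lacunary polynomials \cite{L}.

Our main theorem reads as follows. Throughout, $\log$ is the natural logarithm.

\begin{theo}\label{main}
Let $n\geq3$ and let $(X,w)$ be a tight $t$-design on $p$ concentric spheres of positive radii in $\R^n$.
\begin{enumerate}
\item If $p=2$ and $t$ is odd, then $t\leq 7$.
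\item If $p=2$ and $t$ is even, then $t\leq184$.
\item For every $p$, we have $t\leq 4p-3+180\log(t+1)$.
\end{enumerate}
\end{theo}

Part (1) is best possible. Its proof quotes \cite{BB9} for $t=9$ and needs no computer. We do not decide the even values $8\leq t\leq184$ in (2). Part (3) gives no information on minimal cubature formulas of degree $4k+1$ (see \cite{HNSV}), which have $k$ spheres of positive radius. It follows from the next theorem, which for large $s$ nearly halves the classical bound $\tau\leq2s$ of \cite{DGS}.

\begin{theo}\label{sph}
Let $n\geq 3$. If a spherical $\tau$-design in $S^{n-1}$ is an $s$-distance set, $s\geq1$, then
$$\tau\leq s+90\log(2s).$$
\end{theo}

The proof of Theorem \ref{main} (1) also excludes $e$-stiff configurations for $e\geq11$. Together with the computer-assisted cases $6\leq e\leq10$ of \cite{BKN}, this proves their conjecture.

\begin{cor}\label{stiff}
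For $n\geq3$ and $e\geq6$ there is no $e$-stiff configuration in $S^{n-1}$.
\end{cor}

\section{Definitions and basic facts on tight designs}

From now on $n\geq3$. Let ${\rm Harm}_l$ be the space of homogeneous harmonic polynomials of degree $l$ on $\R^n$, and $h_l$ its dimension. We have $h_0<h_1<h_2<\cdots$. Let $\mu$ be the probability measure on $[-1,1]$ proportional to $(1-u^2)^{(n-3)/2}du$. The Gegenbauer polynomials $Q_l\in\Q[u]$ are orthogonal for $\mu$ and normalized by $Q_l(1)=h_l$, so that $\int Q_l^2d\mu=h_l$.

We recall some facts from \cite{DGS}. Let $Y\subset S^{n-1}$ be a spherical $\tau$-design, let $A(Y)=\{\x\cdot\y\mid \x\neq\y\in Y\}$, and let $s=|A(Y)|$. Then $\tau\leq2s$, and for $\x,\x'\in S^{n-1}$,
\begin{equation}\label{conv}
\sum_{\y\in Y}Q_l(\x\cdot\y)Q_k(\y\cdot\x')=\delta_{l,k}|Y|\,Q_l(\x\cdot\x')\qquad(l+k\leq\tau).
\end{equation}
Put $E_l=|Y|^{-1}(Q_l(\x\cdot\y))_{\x,\y\in Y}$. For $2l\leq\tau$ this is the orthogonal projection onto ${\rm Harm}_l|_Y$, and it has rank $h_l$. A polynomial of degree at most $\tau/2$ which vanishes on $Y$ vanishes on $S^{n-1}$.

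Let $X\subset\R^n\setminus\{\boldsymbol0\}$ be a finite set with a positive weight function $w$. Let $S_1,\dots,S_p$ be the spheres centered at the origin which meet $X$, let $r_i$ be their radii, and let $S$ be their union. Put
$$X_i=X\cap S_i,\qquad N_i=|X_i|,\qquad W_i=\sum_{\x\in X_i}w(\x),\qquad Y_i=r_i^{-1}X_i.$$
Write $I(f)=\sum_iW_i\,{\rm av}_{S_i}(f)$, where ${\rm av}$ denotes the mean value. Let $\mathcal P_e(S)$ be the space of restrictions to $S$ of polynomials of degree at most $e$. Let $\mathcal P^*_e(S)$ be the subspace spanned by the monomials of degree $e,e-2,\dots$.

\begin{dfe}
$(X,w)$ is a Euclidean $t$-design if $I(f)=\sum_{\x\in X}w(\x)f(\x)$ for all $f\in\mathcal P_t(S)$. It is a tight $t$-design on $p$ concentric spheres if moreover $|X|=\dim\mathcal P_e(S)$ when $t=2e$, or $|X|=2\dim\mathcal P_e^*(S)$ when $t=2e+1$.
\end{dfe}

A tight $(2e+1)$-design is antipodal with $w(-\x)=w(\x)$ if $e$ is odd \cite{M}, and also if $e$ is even and $p\leq e/2+1$ \cite[Theorem 2.3.6]{BBHS}. The next proposition is known (see \cite{B1,BB9,BB14}); we include the short proof.

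\begin{pro}\label{basic}
Let $(X,w)$ be a tight $t$-design on $p$ concentric spheres, $t\geq4p-2$, and $e=\lfloor t/2\rfloor$.
\begin{enumerate}
\item $Y_i$ is a spherical $(t-2p+2)$-design and $|A(Y_i)|\leq\lceil t/2\rceil$. For $i\neq j$, at most $e$ inner products occur between $Y_i$ and $Y_j$.
\item Let $p=2$ and let $t$ be odd. Then the inner products between $Y_1$ and $Y_2$ are zeros of $Q_e$. There are $a_1,a_2>0$ with $a_1+a_2=1$ such that
$$F_i=a_iQ_e+Q_{e-2}+Q_{e-4}+\cdots$$
vanishes on $A(Y_i)\setminus\{-1\}$ and satisfies $F_i(1)=N_i/2$.
\end{enumerate}
\end{pro}

\pf For even $t$ put $V=\mathcal P_e(S)$, $X^*=X$ and $w^*=w$. For odd $t$ put $V=\mathcal P^*_e(S)$ and $w^*=2w$, and let $X^*$ be any antipodal half of $X$. Then $I(fg)=\sum_{X^*}w^*fg$ for $f,g\in V$, and $|X^*|=\dim V$. Hence the reproducing kernel of $V$ equals $\delta_{\x,\y}/w^*(\x)$ on $X^*\times X^*$.

The kernel is $O(n)$-invariant. On $S_i\times S_j$ it is a polynomial of degree $e$ in $\x\cdot\y/(r_ir_j)$, in which $Q_e$ has coefficient $r_i^er_j^e/\sum_kW_kr_k^{2e}$. This bounds the numbers of inner products, and shows that $w$ is constant on each $X_i$. Now apply the design property to $\|\x\|^{2j}\varphi(\x)$, where $0\leq j<p$, $\varphi\in{\rm Harm}_l$ and $1\leq l\leq t-2p+2$. The resulting Vandermonde system gives $\sum_{Y_i}\varphi=0$.

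In (2), for $l=e-2,e-4,\dots$ the space $V$ contains ${\rm Harm}_l$ and $\|\x\|^2{\rm Harm}_l$. These contribute $\delta_{i,j}Q_l/W_i$ to the kernel. The assertion follows with $a_i=W_ir_i^{2e}/\sum_kW_kr_k^{2e}$.\qed

The next proposition uses the multiplicity argument of \cite{BD}, applied to the coherent configuration of \cite{BBcc}.

\begin{pro}\label{rat2}
Let $(X,w)$ be a tight $t$-design on two concentric spheres, $t\geq6$, and $e=\lfloor t/2\rfloor$. Let $\Gamma$ be the set of inner products between $Y_1$ and $Y_2$. Then $|\Gamma|=e$, and $\gamma\gamma'\in\Q$ for all $\gamma,\gamma'\in\Gamma$. Moreover $A(Y_i)\subset\Q$ for $i=1,2$.
\end{pro}

\pf Fix $\x\in Y_1$. The distribution of $\x\cdot\y$, $\y\in Y_2$, is a quadrature formula for $\mu$ of degree $2e-2$, so it has at least $e$ nodes. Thus $|\Gamma|=e$. Let $L_\gamma$ be the Lagrange polynomials for $\Gamma$. The weights $\lambda_\gamma=\int L_\gamma d\mu$ are positive rational numbers. With $G_l=Q_l/h_l$, the quadrature formula gives $L_\gamma=\lambda_\gamma\sum_{l<e}G_l(\gamma)Q_l$.

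The $Y_1\times Y_2$ matrix $A_\gamma=(L_\gamma(\x\cdot\y))$ has entries $0$ and $1$. By (\ref{conv}),
$$A_\gamma\,{}^t\!A_{\gamma'}=N_1N_2\lambda_\gamma\lambda_{\gamma'}\sum_{l<e}G_l(\gamma)G_l(\gamma')E_l,$$
where $E_l$ refers to $Y_1$. The vectors $(G_l(\gamma))_{\gamma\in\Gamma}$, $l<e$, are linearly independent. So the images of $E_0,\dots,E_{e-1}$ are exactly the joint eigenspaces of these rational matrices with nonzero joint eigenvalue. An automorphism of $\C$ permutes them and preserves their dimensions $h_l$, which are distinct. Therefore it fixes each $E_l$ and its eigenvalues. Taking $l=1$ gives $\gamma\gamma'\in\Q$ and $A(Y_1)\subset\Q$. The same argument applies to $Y_2$.\qed

\section{Proof of Theorem \ref{main} (1)}

Write $e=2m+\varepsilon$ with $\varepsilon\in\{0,1\}$, and put $c=n+2m+2\varepsilon-2$. Up to constant factors, $Q_e(u)=u^\varepsilon f(u^2)$, where
\begin{equation}\label{hyp}
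f(z)={}_2F_1\left(-m,\tfrac c2;\tfrac12+\varepsilon;z\right)={\rm const}\cdot{}_2F_1\left(-m,\tfrac c2;\tfrac{n-1}2;1-z\right).
\end{equation}
The $m$ zeros of $f$ are simple and different from $0$ and $1$. We first study them in $\Q_3$, with valuation $v$.

\begin{pro}\label{rolle}
Distinct zeros $z_0,z_1\in\Q_3$ of $f$ satisfy $|z_0-z_1|_3\geq\min(|z_0|_3,|z_0-1|_3)$.
\end{pro}

\pf Let $\varpi$ be one of $z_0$, $z_0-1$ with the smaller absolute value, and put $g(y)=f(z_0+\varpi y)$. The parameters in (\ref{hyp}) lie in $\Z_3$. So the hypergeometric equation becomes $g''=Ag'+Bg$ with $A,B\in\Z_3[[y]]$. Differentiating repeatedly and using $g(0)=0$, we obtain
$$g(y)=g'(0)\,y\Big(1+\sum_{k\geq2}b_k\frac{y^{k-1}}{k!}\Big),\qquad b_k\in\Z_3.$$
Since $v(k!)\leq(k-1)/2$, the last factor is a unit for $y\in3\Z_3$.\qed

\begin{pro}\label{split}
Assume that all zeros of $f$ lie in $\Q_3$.
\begin{enumerate}
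\item We have $e\leq10$.
\item If the ratio of any two zeros is a square in $\Q_3$, then $e\leq6$.
\end{enumerate}
\end{pro}

\pf Let $\kappa_0,\kappa_1,\kappa_{-1},\kappa_\infty$ count the zeros which reduce to $0,1,-1,\infty$ modulo $3$. Their sum is $m$, and $\kappa_{-1}\leq1$ by Proposition \ref{rolle}.

At $0,1,\infty$ use the coordinates $\zeta=z,\ 1-z,\ 1/z$ respectively. Write $f$ (or $\zeta^mf$ at $\infty$) as $\sum c_j\zeta^j$, and put $d_j=v(c_j/c_{j+1})$. By (\ref{hyp}),
$$d_j=v\big((j+1)(A+2j)\big)-v\big((m-j)B_j\big),$$
where $(A,B_j)$ equals, respectively,
$$(1+2\varepsilon,\ c+2j),\qquad(n-1,\ c+2j),\qquad(4-n-2e,\ 2m-1+2\varepsilon-2j).$$
By Proposition \ref{rolle}, two zeros $\zeta,\zeta'$ with the same positive valuation satisfy $\zeta/\zeta'\equiv-1\pmod3$. So each edge of the Newton polygon with negative slope has length $1$ or $2$. An edge $[j,j+1]$ gives one zero of valuation $d_j$. An edge $[j,j+2]$ gives two zeros of valuation $(d_j+d_{j+1})/2$, and then $d_j\leq d_{j+1}$. These valuations are positive integers and decrease from edge to edge.

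Suppose that the first such edge has length $1$. Then $3\mid A$, so $d_1\leq0$ and $d_2\leq1$, and there is no second one. Suppose that it has length $2$. Then $d_1\geq1$, so $3\mid A+2$ and $d_0\leq0$. Hence $d_1\geq2$ and $9\mid A+2$. Now $d_2\leq1$ and $d_3\leq0$, so there is at most one more zero of positive valuation, and it requires $d_2=1$. Therefore $\kappa_0\leq1$ and $\kappa_1,\kappa_\infty\leq3$, and
$$\begin{array}{ll}
\kappa_1=1\Rightarrow n\equiv1\pmod3,&\kappa_1\geq2\Rightarrow n\equiv-1\pmod9,\\
\kappa_\infty=1\Rightarrow n-e\equiv1\pmod3,\quad&\kappa_\infty\geq2\Rightarrow n+2e\equiv6\pmod9.
\end{array}$$
If $\kappa_0=1$, then the zero has valuation $1$, $\varepsilon=1$ and $3\nmid mc$. The last condition says that $e\not\equiv1$ and $n+e\not\equiv1\pmod3$.

(1) Suppose $e\geq11$. Then $m\geq5$, so $\kappa_1\geq2$ or $\kappa_\infty\geq2$.

Assume first that $\kappa_0=1$. If $\kappa_1\geq2$, the congruences give $3\mid e$ and $\kappa_\infty=0$. If $\kappa_\infty\geq2$, they give $3\mid e$ and $\kappa_1=0$. In both cases $m\leq5$, so $e=11$, which is not divisible by $3$.

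Thus $\kappa_0=0$, $m\leq7$ and $\kappa_1+\kappa_\infty\geq4$. If $\kappa_1,\kappa_\infty\geq2$, then $e\equiv8\pmod9$, so $m\geq8$, which is impossible. Otherwise $\{\kappa_1,\kappa_\infty\}=\{1,3\}$ and $e=11$, whereas the congruences give $e\equiv1\pmod3$.

(2) Suppose $m\geq3$. As $-1$ is not a square modulo $3$, we have $\kappa_\infty\leq1$. The three sets of zeros reducing to $0$, $1$, $-1$ lie in different square classes, so at most one of them is nonempty. It follows that $\kappa_1\geq2$, $m=\kappa_1+\kappa_\infty\leq4$ and $n\equiv-1\pmod9$.

If $\kappa_\infty=1$, this zero has even valuation, so $d_0\geq2$ at $\infty$. Then $9\mid n+2e-4$, which forces $e=7$ and $m=3$. Now $d_0=v(n+10)-1\geq2$ gives $v(n+1)=2$. At the point $1$ we get $d_0\leq-1$ and $d_1\leq2$, contrary to $\kappa_1\geq2$.

Hence $m=\kappa_1=3$ and $d_2=1$ at the point $1$. This requires $3\nmid c+4=n+8+2\varepsilon$. So $\varepsilon=0$ and $e=6$.\qed

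\noindent{\bf Proof of Corollary \ref{stiff}}\quad If an $e$-stiff configuration exists, then the squares of all zeros of $Q_e$ are rational \cite[Section 3]{BKN}. Proposition \ref{split} (1) gives $e\leq10$, and $6\leq e\leq10$ is excluded in \cite{BKN}.\qed

Now let $(X,w)$ be a tight $(2e+1)$-design on two concentric spheres with $e\geq4$. By Propositions \ref{basic} and \ref{rat2}, the zeros of $f$ are rational, and their products and ratios in pairs are rational squares. So $e\leq6$ by Proposition \ref{split}. The case $e=4$ is impossible by \cite[Theorem 1.1]{BB9}. Two cases remain. In both we put $\nu=n+4\geq7$ and write $v_2$ for the $2$-adic valuation.

\medskip\noindent{\bf Case I, $t=13$}

The reciprocals $y_1,y_2,y_3$ of the zeros of $f$ are the roots of
$$y^3-3\nu y^2+\nu(\nu+2)y-\tfrac1{15}\nu(\nu+2)(\nu+4).$$
The discriminant is $\frac{32}{25}\nu^2(\nu-1)^2(\nu+2)(\nu-3)$. Hence $2(\nu+2)(\nu-3)$ is a square.

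Let $\nu$ be odd. The $y_i$ are $2$-adic units with square ratios, so they are congruent modulo $8$. Thus $64$ divides $\sum_{i<j}(y_i-y_j)^2=12\nu(\nu-1)$, and $\nu\equiv1\pmod{16}$. Then $(\nu+2)(\nu-3)/2\equiv5\pmod8$ is not a square.

Let $\nu=2k$. Then $(k+1)(2k-3)$ is a square, and the numbers $y_i'=y_i/2$ have elementary symmetric functions
$$3k,\qquad k(k+1),\qquad k(k+1)(k+2)/15.$$
If $k$ is even, then $(k+1)(2k-3)\equiv1\pmod8$ gives $k\equiv4\pmod8$. The three functions then have valuations $2,2,3$, so each $y'_i$ has valuation $1$. But then their sum has valuation $1$, not $2$.

If $k$ is odd, then $v_2(k+1)=2g$ with $g\geq1$. One root, say $y_1'$, is a unit, and the other two have valuation $g$. From $y_1'(y_2'+y_3')=k(k+1)-y_2'y_3'$ we get $v_2(y_2'+y_3')\geq2g+1$. On the other hand $y_2'/y_3'\equiv1\pmod8$ gives $v_2(y_2'+y_3')=g+1$. This is a contradiction.

\medskip\noindent{\bf Case II, $t=11$}

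Here $15f(z)=\nu(\nu+2)z^2-10\nu z+15$. The product of the zeros and the discriminant show that
\begin{equation}\label{sq}
15\nu(\nu+2)\quad\mbox{and}\quad10\nu(\nu-3)\quad\mbox{are squares.}
\end{equation}

First let $\nu$ be even. By (\ref{sq}), $v_2(\nu)$ and $v_2(\nu+2)$ are odd, so $\nu\equiv0$ or $6\pmod8$. Also $3(\nu/2+1)(\nu-3)$ is a square, which fails modulo $4$ if $8\mid\nu$. Hence $n\equiv2\pmod8$.

Put $j_i=(n+8)a_i$, so that $j_1+j_2=n+8\equiv2\pmod4$. The polynomial of Proposition \ref{basic} (2) is
$$F_i(u)=\frac{n(n+2)}{120}\,u\,\Big(j_i\nu(\nu+2)u^4-10(j_i-2)\nu u^2+15(j_i-4)\Big).$$
Evaluation at $1$ gives
$$\frac{N_i}2=\binom{n+2}3+j_i\,\frac{n(n+2)(n^2-1)}{120}.$$
The last fraction is a $2$-adic unit, so $j_i\in\Q\cap\Z_2$.

Since $Y_i$ is an antipodal $9$-design, we have $|A(Y_i)|\geq5$, and $A(Y_i)$ contains two positive numbers. They are zeros of $F_i$, and they are rational by Proposition \ref{rat2}. So $15(j_i-4)/(j_i\nu(\nu+2))$ is a square. By (\ref{sq}), $j_i(j_i-4)$ is a square as well. If $j_i$ is odd, this number is $\equiv5\pmod8$. If $j_i\equiv2\pmod4$, a quarter of it is $\equiv3\pmod4$. Hence $4\mid j_i$ for $i=1,2$, which contradicts $j_1+j_2\equiv2\pmod4$.

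Next let $\nu$ be odd. By (\ref{sq}), $\nu\equiv3\pmod4$, and every prime $\geq7$ occurs in $\nu$ to an even power. So $\nu=3a^2$ or $\nu=15a^2$. In the second case $\nu+2$ would be a square, which fails modulo $3$. Thus
$$\nu=3a^2,\qquad\nu-3=30b^2,\qquad\nu+2=5d^2$$
with positive integers $a,b,d$. We get $a^2=1+10b^2$ and $d^2=1+6b^2$, so $(d,2b,a)$ is a primitive Pythagorean triple. Write $d=|M^2-N^2|$ and $b=MN$ with $N$ even. Then $d^2=1+6b^2$ becomes
$$(M^2-4N^2)^2-15N^4=1.$$

Define integers $\xi_k,\eta_k$ by $\xi_k+\eta_k\sqrt{15}=(4+\sqrt{15})^k$. We have shown that $\eta_k$ is an even square for some $k>0$. Take the least such $k$. Modulo $8$, both sequences have period $4$, with $\xi_k\equiv1,4,-1,4$ and $\eta_k\equiv0,1,0,-1$ for $k=0,1,2,3$. Hence $k=2j$ and $\eta_k=2\xi_j\eta_j$, where $\gcd(\xi_j,\eta_j)=1$. If $j$ were odd, we would have $v_2(\eta_k)=3$. So $j$ is even, and $\xi_j$ and $2\eta_j=4\xi_{j/2}\eta_{j/2}$ are squares. The first of these facts gives $4\mid j$. The second then shows that $\eta_{j/2}$ is an even square, contrary to the choice of $k$.

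This completes the proof of Theorem \ref{main} (1).\qed

\section{Proof of Theorem \ref{sph} and Theorem \ref{main} (2), (3)}

In this section $Y\subset S^{n-1}$ is a spherical $\tau$-design and $s=|A(Y)|$.

\begin{pro}\label{rat}
If $\tau\geq s+100$, then $u^2\in\Q$ for every $u\in A(Y)$.
\end{pro}

\pf Since $\tau\leq2s$, we have $\tau\geq200$. Let $\sigma$ be an automorphism of $\C$, acting entrywise on matrices. We must show that $\sigma(u^2)=u^2$.

Let $\mathcal A$ be the space of complex $Y\times Y$ matrices whose entries depend only on $\x\cdot\y$. It is stable under $\sigma$, and it is spanned by $E_0,\dots,E_s$. By (\ref{conv}), $\mathcal AE_l\subset\C E_l$ for $l\leq100$. Hence $\mathcal AE_l^\sigma\subset\C E_l^\sigma$ for these $l$. Put $J=2\lfloor s/48\rfloor$. The matrix $\Pi=E_0+\dots+E_J\in\mathcal A$ is the projection onto the polynomial functions of degree at most $J$. So for each $l\leq100$, the matrix $\Pi E_l^\sigma$ equals $0$ or $E_l^\sigma$.

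Suppose that $\Pi E_l^\sigma=0$ for $1\leq l\leq96$. For polynomials $F$ in two variables put
$$\Lambda(F)=|Y|^{-2}\sum_{\x,\y\in Y}F\big(\x\cdot\y,\ \sigma(\x\cdot\y)\big).$$
Then $\Lambda(Q_j\otimes Q_l)={\rm tr}(E_jE_l^\sigma)$. So $\Lambda$ agrees with $\mu\otimes\mu$ in bidegree at most $(J,96)$. Since $49(J/2+1)>s+1$, some $F\neq0$ of bidegree at most $(J/2,48)$ vanishes at the $s+1$ points $(u,\sigma(u))$, $u\in A(Y)\cup\{1\}$. Let $\bar F$ have the conjugate coefficients. Then $0=\Lambda(F\bar F)=\iint|F|^2d\mu\,d\mu>0$, which is absurd.

Hence, for some $l$ with $1\leq l\leq96$, the columns of $E_l^\sigma$ are polynomial functions of degree at most $J$. The coefficient of $Q_2$ in the Gegenbauer expansion of $Q_l^2$ is positive, and $2l+2\leq\tau$. So $(E_l^\sigma\circ E_l^\sigma)E_2^\sigma$ is a nonzero multiple of $E_2^\sigma$, where $\circ$ is the entrywise product. Thus the columns of the symmetric matrix $E_2^\sigma$ have degree at most $2J$. As $4J\leq\tau$, there is a polynomial kernel $k(\x,\y)$ on $S^{n-1}\times S^{n-1}$, of rank $h_2$ and of degree at most $2J$ in each variable, such that
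$$k(\x,\y)=Q_2(\sigma(\x\cdot\y))\qquad(\x,\y\in Y).$$

Put $a=\lfloor(s+1)/4\rfloor$. Since $4(a+1)>s+1$, some $F\neq0$ of bidegree at most $(a,3)$ vanishes at all the points $(u,Q_2(\sigma(u)))$, $u\in A(Y)\cup\{1\}$. The function $F(\x\cdot\y,k(\x,\y))$ vanishes on $Y\times Y$, and its degree in each variable is at most $a+6J\leq\tau/2$. So it vanishes on $S^{n-1}\times S^{n-1}$.

Consequently, for all but finitely many $u$, the kernel $k$ takes finitely many values on $\{(\x,\y)\mid\x\cdot\y=u\}$. This set is connected because $n\geq3$. By continuity $k$ depends only on $\x\cdot\y$, so $k=\sum c_jQ_j(\x\cdot\y)$. Its rank is $\sum_{c_j\neq0}h_j=h_2$. Since $h_0+h_1<h_2<h_3<\cdots$, only $c_2$ is nonzero, and $\x=\y$ gives $c_2=1$. Thus $Q_2(\sigma(u))=Q_2(u)$ for all $u\in A(Y)$.\qed

We now fix a finite extension $\mathbb F$ of $\Q_3$. Let $\OO$ be its ring of integers, $\pi$ a prime element, and $q=|\OO/\pi\OO|$. Normalize the valuation by $v(\pi)=1$. Let $\ell$ be an integer such that $v(k)\leq\ell$ for $1\leq k\leq2s$, and put
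$$\delta=(q+1)(\ell+1)-1.$$
We write $P_i$ for the coefficient of $\zeta^i$ in a polynomial $P(\zeta)$. We call $P\in\OO[[\zeta]]$ primitive if $P\not\equiv0\pmod\pi$. The next proposition says that a split polynomial has no long run of small coefficients.

\begin{pro}\label{gap}
Let $K$ be a monic polynomial of degree $\kappa\leq s$ with all zeros in $\OO\setminus\{0\}$, and let $0\leq i_*\leq\kappa$. Then there is an index $i\geq0$ with $i_*-\delta\leq i\leq i_*$ such that $v(K_i)\leq\ell+v(K_j)$ for all $j\leq i_*$.
\end{pro}

\pf Choose $j\leq i_*$ with $v(K_j)$ minimal. Suppose that $v(K_i)>v(K_j)+\ell$ for all $i\geq0$ in the interval $T=[i_*-\delta,i_*]$. Then $j<i_*-\delta$. The Newton polygon of $K$ is nonincreasing, so it has no vertex in $T$. Hence $T$ lies in the interior of one edge, whose slope is $-h$ for an integer $h\geq0$.

Let $K^*$ be a primitive scalar multiple of $K(\pi^h\zeta)$. Its coefficients at the two ends of that edge are units. For $i\in T$ we have $v(K^*_i)\geq v(K_i)-v(K_j)+h(i-j)>\ell$. Thus
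$$K^*\equiv U+V\pmod{\pi^{\ell+1}},$$
where $U$ and $V$ are primitive, $\deg U<i_*-\delta$, $\deg V\leq\kappa$, and $\zeta^{i_*+1}$ divides $V$.

Put $\theta=\zeta\,d/d\zeta$ and $\varphi=(\zeta^q-\zeta)^{\ell+1}$. The polynomial $K^*$ is a product of primitive linear factors. Modulo $\pi$, each of these divides $\zeta^q-\zeta$, with a quotient of degree at most $q$. So modulo $\pi^{\ell+1}$ each divides $\varphi$, with a quotient of degree at most $\delta$. By the product rule,
$$\varphi\,\theta K^*\equiv\psi K^*\pmod{\pi^{\ell+1}}$$
for some $\psi\in\OO[\zeta]$ of degree at most $\delta+1$.

Now $(\varphi\theta-\psi)U$ has degree at most $i_*$, while $(\varphi\theta-\psi)V$ is divisible by $\zeta^{i_*+1}$. So both vanish modulo $\pi^{\ell+1}$. As $\varphi$ is primitive, it follows that
\begin{equation}\label{wr}
V\theta U-U\theta V\equiv0\pmod{\pi^{\ell+1}}.
\end{equation}
Let $d_1<d_2$ be the degrees of $U$ and $V$ modulo $\pi$. Consider the Gauss norm $|\cdot|_\rho$ for $\rho$ slightly larger than $1$. The Laurent expansion of $U/V$ on $|\zeta|=\rho$ has its dominant term in degree $d_1-d_2$. So $|\theta(U/V)|_\rho\geq|d_1-d_2|\,|U/V|_\rho$. Letting $\rho\to1$ and using (\ref{wr}), we get $v(d_2-d_1)>\ell$. This contradicts $0<d_2-d_1\leq s$.\qed

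\begin{pro}\label{key}
If the field $\Q(A(Y))$ can be embedded in $\mathbb F$, then
$$\tau\leq s+(4q+7)\ell+4q+2.$$
\end{pro}

\pf We may assume $\tau\geq3$.

\smallskip\noindent{\it Step 1. A differential without residues.}
Fix $\x\in Y$. Let $u_1,\dots,u_M$, $M\leq s$, be the values other than $\pm1$ taken by $\x\cdot\y$, $\y\in Y$. Put $\beta=(n+1)/2$. By the design property there are $\lambda_k>0$ in $\Q(A(Y))$ with
$$\sum_k\lambda_kg(u_k)=\int g(u)(1-u^2)\,d\mu\qquad(\deg g\leq\tau-2).$$
The measure on the right is proportional to $(1-u^2)^{\beta-1}du$. So the integral vanishes for $g=(1-u^2)\,iu^{i-1}-2\beta u^{i+1}$, $i\geq0$. For this $g$, the left side is the coefficient of $u^{-i-1}$ in the expansion at infinity of
$$G(u)=\sum_k\lambda_k\left(\frac{1-u_k^2}{(u-u_k)^2}-\frac{2\beta u_k}{u-u_k}\right).$$
Hence $G=O(u^{1-\tau})$, that is,
$$G=\frac{R(u)}{\prod_k(u-u_k)^2},\qquad R\neq0,\qquad\deg R\leq r:=2M-\tau+1.$$
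The definition of $G$ also shows that $\omega=G(u)(1-u^2)^{-\beta}du$ has residue zero at every $u_k$. Here the power of $1-u^2$ is understood as a formal series at $u_k$, defined up to a constant factor. These statements are algebraic, so they remain true in $\mathbb F$.

\smallskip\noindent{\it Step 2. Passing to a residue disc.}
Let $D$ be one of the $q+1$ residue discs of $\mathbb P^1(\mathbb F)$. On the disc at infinity use the coordinate $\zeta=1/u$. On the other discs use $\zeta=u-a$, where $a=\pm1$ for the discs of $\pm1$, and otherwise $a\in D$ is different from all $u_k$. Let $\zeta_1,\dots,\zeta_\kappa\in\pi\OO\setminus\{0\}$ be the coordinates of the nodes in $D$, and put $K=\prod_k(\zeta-\zeta_k)$. Let $Z$ be the number of zeros with $|\zeta|<1$, over an algebraic closure and with multiplicity, of $R(a+\zeta)$, or of $\zeta^rR(1/\zeta)$ at infinity. The sum of $Z$ over all discs is at most $r$. We claim that
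\begin{equation}\label{claim}
Z\geq\begin{cases}\kappa-1-\delta-2\ell&\mbox{for the three discs of $1,-1,\infty$,}\\ \kappa-1-\ell&\mbox{for the other $q-2$ discs.}\end{cases}
\end{equation}
Summing (\ref{claim}) gives $r\geq M-(4q+7)\ell-4q-1$, which implies the proposition.

Put $N=2\kappa-1-Z$. We must show that $N-\kappa\leq\delta+2\ell$, respectively $N-\kappa\leq\ell$. So we may assume $N>\kappa\geq1$.

Binomial series with exponents in $\Z_3$ have integral coefficients. The factors of $\omega$ which come from nodes outside $D$ are units of $\OO[[\zeta]]$, up to constants and, at infinity, powers of $\zeta$. Therefore
$$\omega={\rm const}\cdot\zeta^b\,\frac{H(\zeta)}{K(\zeta)^2}\,d\zeta,$$
where $H\in\OO[[\zeta]]$ is primitive and has order $Z$ modulo $\pi$. The exponent $b\in\Z_3$ is $-\beta$ at $\pm1$, is $2M-r+2\beta-2$ at infinity, and is $0$ on the other discs.

Let $H_0\in\OO[\zeta]$ be the remainder in the Weierstrass division of $H$ by $K^2$, and expand $H_0/K^2=\sum_{i\geq0}g_i\zeta^{-i-1}$. Since $K\equiv\zeta^\kappa\pmod\pi$, all $g_i$ lie in $\OO$ and $g_N$ is a unit. The vanishing of the residues says that the principal part of $H/K^2$ at $\zeta_k$ has the form
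$$c_k\left(\frac1{(\zeta-\zeta_k)^2}-\frac b{\zeta_k(\zeta-\zeta_k)}\right).$$
Hence
$$g_i=(i-b)m_i,\qquad\mbox{where}\quad m_i=\sum_kc_k\zeta_k^{i-1}.$$
Note that $\sum_iP_im_i=0$ for every polynomial $P$ divisible by $K$.

It follows that \emph{no monic multiple $P$ of $K$ of degree $N$ satisfies}
\begin{equation}\label{P}
P_i=0\quad\mbox{or}\quad v(P_i)>v(i-b)\qquad\mbox{for every }i<N.
\end{equation}
Indeed, (\ref{P}) would give $v(P_im_i)>0$ for all $i<N$. Then $v(m_N)>0$, and $g_N$ would not be a unit.

\smallskip\noindent{\it Step 3. Construction of $P$.}
Let $B$ be the quotient in the division of $\zeta^N$ by $K$, and put $P^0=KB$. The polynomial $\tilde K=\pi^{-\kappa}K(\pi\zeta)$ is monic with zeros in $\OO\setminus\{0\}$. Carrying out the division for $\tilde K$, we see that
$$v(B_j)\geq N-\kappa-j,\qquad v(P^0_i)>N-\kappa\quad(i<\kappa),\qquad P_i^0=0\quad(\kappa\leq i<N).$$

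Suppose that $b=0$ and $N-\kappa>\ell$. Then $P=P^0-B_0K$ has $P_0=0$, and $v(P_i)>\ell\geq v(i)$ for $0<i<N$. So $P$ satisfies (\ref{P}). This proves the second case of (\ref{claim}).

Now let $b$ be arbitrary, and suppose that $N-\kappa>\delta+2\ell$. Since $N<2s$, at most one index $i_*\in[0,N)$ has $v(i_*-b)>\ell$. If there is none, or if $i_*\geq\kappa$, then $P^0$ satisfies (\ref{P}).

Otherwise apply Proposition \ref{gap} to $\tilde K$ and $i_*$. We obtain $j_0$ with $0\leq j_0\leq\min(\delta,i_*)$ such that
$$v(K_{i_*-j})\geq v(K_{i_*-j_0})-\ell+j-j_0\qquad(0\leq j\leq i_*).$$
In particular $K_{i_*-j_0}\neq0$, because $K_0\neq0$. Put $c=P^0_{i_*}/K_{i_*-j_0}$. From $P^0_{i_*}=\sum_jB_jK_{i_*-j}$ we get
$$v(c)\geq N-\kappa-\ell-j_0>\ell.$$
The polynomial $P=P^0-c\,\zeta^{j_0}K$ is a monic multiple of $K$ of degree $N$. It has $P_{i_*}=0$, and $v(P_i)>\ell$ for all $i<N$. So it satisfies (\ref{P}). This contradiction proves the first case of (\ref{claim}).\qed

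\noindent{\bf Proof of Theorem \ref{sph}}\quad If $\tau<s+100$, the assertion is clear for $s\geq2$, and for $s=1$ it follows from $\tau\leq2s$.

Let $\tau\geq s+100$, so that $s\geq100$. By Proposition \ref{rat}, $\Q(A(Y))$ is generated by square roots of rational numbers. It therefore embeds in $\mathbb F=\Q_3(\sqrt{-1},\sqrt3)$, in which every element of $\Q_3$ is a square. Here $q=9$ and $v(3)=2$, so we may take $\ell=2\lfloor\log_3(2s)\rfloor$. Proposition \ref{key} gives
$$\tau\leq s+86\log_3(2s)+38\leq s+90\log(2s).$$
\qed

\noindent{\bf Proof of Theorem \ref{main} (2)}\quad Let $t=2e\geq6$. By Propositions \ref{basic} and \ref{rat2}, $Y_1$ is a spherical $(2e-2)$-design with at most $e$ inner products, all rational. Apply Proposition \ref{key} with $\mathbb F=\Q_3$ and $\ell=\lfloor\log_3(2e)\rfloor$. It gives $e\leq19\ell+16$. Then $3^\ell\leq38\ell+32$, so $\ell\leq4$ and $e\leq92$.\qed

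\noindent{\bf Proof of Theorem \ref{main} (3)}\quad We may assume $t\geq4p-2$. By Proposition \ref{basic} and Theorem \ref{sph},
$$t-2p+2\leq\frac{t+1}2+90\log(t+1),$$
which is the required inequality.\qed

\end{document}
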